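\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\title{\LARGE\bf Ergodicity, Vandermonde Matrices and a Short Proof of the Convergence of Dynamic Mode Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arbabi and Mezi\'c that Dynamic Mode Decomposition (DMD) recovers Koopman eigenvalues and eigenfunctions from one trajectory of an ergodic system, when the observables span an invariant subspace of finite dimension $k$. On the ergodic set, the proof uses no ergodic theorem and takes no limit. It shows that the companion-matrix algorithm and Exact DMD both return the exact answer once the data matrices have $k$ rows. The same calculation, with error terms, covers the basin of a physical measure. It also gives convergence along every trajectory that approaches the support of the ergodic measure, whether or not that measure is physical.
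\end{abstract}

\section{Introduction}

Koopman \cite{Koopman} observed that a nonlinear dynamical system can be studied through a linear operator acting on functions of the state. Consider the system
\[
z'=T(z),\qquad z\in A,
\]
where $T$ preserves a probability measure $\mu$ on $A$. Let $\h$ be the complex Hilbert space $L^2(\mu)$, whose elements we call \emph{observables}. The Koopman operator $Uf=f\circ T$ is an isometry of $\h$. A nonzero $\phi\in\h$ with $U\phi=\lambda\phi$ is a Koopman eigenfunction with eigenvalue $\lambda$.

Dynamic Mode Decomposition (DMD) \cite{Rowley,Schmid,Tu} estimates these objects from time series. Its basic convergence theorem for ergodic systems is due to Arbabi and Mezi\'c \cite{AM}. Suppose that the observables span a $k$-dimensional invariant subspace and are recorded at $m$ consecutive points of a trajectory. Then, for almost every initial condition and as $m\to\infty$, the DMD eigenvalues tend to the Koopman eigenvalues of that subspace, and the DMD modes tend to the sampled eigenfunctions. The theorem has four cases. Propositions 1 and 4 of \cite{AM} treat the companion-matrix algorithm and Exact DMD on the ergodic set, and Proposition 2 and Corollary 1 extend them to the basin of a physical measure. In this paper we obtain all four cases from one matrix identity.

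The proof in \cite{AM} applies Birkhoff's theorem to Gramian matrices, and then passes to the limit in their inverses and in the eigenvalue problem. For Exact DMD it first relates the singular value decomposition (SVD) of the data to a proper orthogonal decomposition (POD) of the observables. The shortest proof of this type that we know is that of Wanner and Mezi\'c \cite[Proposition 4.1]{WM}. It allows random dynamics, but it treats neither the truncated SVD nor the basin. Averaging is also the basis of the results for non-invariant subspaces in \cite{KM}.

Our argument belongs to a second, algebraic line of work. The factorization of shifted data matrices that we use goes back to Prony's method, Ho--Kalman realization \cite{HK} and the matrix pencil method \cite{HS}; see \cite{Tu,SM,PR} for their relation to DMD. It is known that DMD is exact on an invariant subspace if the data are assumed to have full rank (\cite{WKR}, as explained in the introduction of \cite{KM}). Closest to our proof are the Vandermonde arguments of Hirsh et al.\ \cite{Hirsh} and Seenivasaharagavan et al.\ \cite{SKAM}. The latter recover Koopman eigenvalues from linearly consistent data, assuming that the eigenvalues are distinct and that none of the eigenfunctions vanishes at the initial state. For an ergodic system these last two properties are classical \cite{Halmos}, and their proof takes three lines. Thus neither ingredient of our proof is new. Our contribution is to combine them so that they replace the limiting argument of \cite{AM}, in a form that treats both algorithms at once and remains valid in the basin, where the data are no longer exact.

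The paper proceeds as follows. In section~\ref{sec:DMD} we put the two algorithms in a common form. In section~\ref{sec:ergodic} we prove the theorem on the ergodic set, and in section~\ref{sec:basin} we prove it in the basin of attraction. Section~\ref{sec:example} explains by an example what convergence of the modes can mean off the attractor. Section~\ref{sec:summary} is a summary.

\section{Review of the DMD algorithms}\label{sec:DMD}

Throughout, $\F=[f_1,\ldots,f_n]$ is a row of observables, possibly linearly dependent, that spans a $U$-invariant subspace $\K\subset\h$ of dimension $k\ge1$. Put $z_t=T^t(z_0)$. For a function or a row of functions $g$, let $\widetilde g$ be its \emph{sampling}, the matrix with rows $g(z_0),\ldots,g(z_{m-1})$. The data matrices are
\[
X=\widetilde{\F},\qquad Y=\widetilde{U\F}.
\]
We write $e_j$ for the standard basis vectors of $\mathbb{C}^k$ and $\dagger$ for the Moore--Penrose inverse. Each algorithm forms a $k\times k$ matrix $\hat A$, whose eigenvalues are the \emph{dynamic eigenvalues}. It then turns each eigenvector $w$ of $\hat A$ into a \emph{dynamic mode} $\chi$.

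The first algorithm starts from a single observable $f$. As in \cite{AM}, $\K$ is the smallest invariant subspace containing $f$. If one iterate $U^jf$ lies in the span of its predecessors, then all later iterates lie in that same span. Hence $\F=[f,Uf,\ldots,U^{k-1}f]$ is a basis of $\K$. With this choice, $X$ consists of columns $1$ to $k$, and $Y$ of columns $2$ to $k+1$, of the Hankel matrix $(f(z_{t+s}))_{0\le t<m,\ s\ge0}$.

\begin{algo}[\textbf{Companion-matrix Hankel-DMD}]\label{alg:comp}
Form the companion matrix $\hat A=[e_2,\ldots,e_k,X^\dagger Ye_k]$. The modes are $\chi=Xw$.
\end{algo}

The second algorithm accepts any $\F$, for instance time delays of several observables.

\begin{algo}[\textbf{Exact DMD}]\label{alg:exact}
Let $WSV^*$ be an SVD of $X$ truncated to its $k$ largest singular values, so that $W^*W=V^*V=I$, $XV=WS$ and $X^*W=VS$. Form $\hat A=W^*YVS^{-1}$. The (projected) modes are $\chi=Ww$.
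\end{algo}

When $X$ has rank at least $k$, both algorithms take the form
\begin{equation}\label{eq:form}
LXR=I,\qquad \hat A=LYR,\qquad \chi=XRw.
\end{equation}
For Algorithm~\ref{alg:comp} take $(L,R)=(X^\dagger,I)$, and note that $Ye_j=Xe_{j+1}$ for $j<k$. For Algorithm~\ref{alg:exact} take $(L,R)=(W^*,VS^{-1})$.

\section{Ergodicity and Vandermonde representation of data}\label{sec:ergodic}

Assume from now on that $T$ is ergodic. We use this only through its defining property: if $Ug=g$, then $g$ is constant almost everywhere. The following classical lemma is all the ergodic theory we need.

\begin{lemma}\label{lem:basis}
The space $\K$ has an orthonormal basis of eigenfunctions $\phi_1,\ldots,\phi_k$ with distinct eigenvalues $\lambda_1,\ldots,\lambda_k$, and $|\phi_j|=1$ almost everywhere.
\end{lemma}

\begin{proof}
An isometry of a finite-dimensional space is unitary, so $\K$ has an orthonormal eigenbasis with $|\lambda_j|=1$. If $\lambda_i=\lambda_j$, then $\bar\phi_i\phi_j$ is invariant, so it equals its integral $\delta_{ij}$ almost everywhere. The case $i=j$ gives $|\phi_j|=1$, and this rules out the case $i\ne j$.
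\end{proof}

Write $\Phi=[\phi_1,\ldots,\phi_k]$ and $\Lambda=\diag(\lambda_1,\ldots,\lambda_k)$. Since $\F$ spans $\K$, there is a $k\times n$ matrix $C$ of rank $k$ such that, almost everywhere,
\begin{equation}\label{eq:ae}
\F=\Phi C,\qquad U\F=\Phi\Lambda C,\qquad U\Phi=\Phi\Lambda,\qquad |\phi_j|=1.
\end{equation}

\begin{proposition}[\textbf{Exactness of DMD for ergodic systems}]\label{prop:main}
Let $T$ be ergodic, let $\F$ span the $k$-dimensional invariant subspace $\K$, and apply Algorithm~\ref{alg:comp} or Algorithm~\ref{alg:exact}.

Then, for almost every $z_0$ and every $m\ge k$:
\newline (a) The dynamic eigenvalues are exactly $\lambda_1,\ldots,\lambda_k$.
\newline (b) The dynamic mode belonging to $\lambda_j$ is a nonzero multiple of $\widetilde\phi_j$.
\end{proposition}

\begin{proof}
Let $N$ be the null set where \eqref{eq:ae} fails, and take $z_0$ outside the null set $\bigcup_{t\ge0}T^{-t}N$. Then
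\[
X=\widetilde\Phi C,\qquad Y=\widetilde\Phi\Lambda C,\qquad
\widetilde\Phi=\big(\lambda_j^t\,\phi_j(z_0)\big)_{0\le t<m,\ 1\le j\le k}.
\]
The last matrix is a Vandermonde matrix with distinct nodes, with its columns multiplied by nonzero numbers. It is therefore injective, so $X$ has rank $k$ and \eqref{eq:form} applies. Let $Q=CR$, a square matrix. The equation $LXR=I$ says that $L\widetilde\Phi=Q^{-1}$. Hence
\begin{equation}\label{eq:similar}
\hat A=L\widetilde\Phi\,\Lambda\,CR=Q^{-1}\Lambda Q.
\end{equation}
The eigenpairs of $\hat A$ are thus $(\lambda_j,Q^{-1}e_j)$, and the modes are $XRQ^{-1}e_j=\widetilde\Phi e_j=\widetilde\phi_j$.
\end{proof}

This contains Propositions 1 and 4 of \cite{AM}, including their normalizations. Indeed, take the unit eigenvectors $w_j=Q^{-1}e_j/\|Q^{-1}e_j\|$. In Algorithm~\ref{alg:comp} we have $Q=C$, so $\chi_j$ samples the eigenfunction $\phi_j/\|C^{-1}e_j\|$, which does not depend on $m$. In Algorithm~\ref{alg:exact} we have $\|\chi_j\|=1$ and $\|\widetilde\phi_j\|=\sqrt m$, so $\sqrt m\,\chi_j=\widetilde\phi_j$.

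\begin{remark}
The bound $m\ge k$ is the least that allows $X$ to have rank $k$. For Algorithm~\ref{alg:comp} it amounts to $2k$ values of $f$, as in Prony's method. Longer trajectories are still useful in floating-point arithmetic, because they make $\widetilde\Phi$ well conditioned. The matrix $m^{-1}\widetilde\Phi^*\widetilde\Phi$ has unit diagonal, and summing a geometric series bounds its other entries by $2/(m|\lambda_i-\lambda_j|)$.
\end{remark}

\subsection{Extension to trajectories in the basin of attraction}\label{sec:basin}

Now let $A$ be a compact attractor with basin $\B\supset A$, and let $\nu$ be Lebesgue measure on $\B$. The ergodic measure $\mu$ is \emph{physical} if, for every continuous function $g$ on $\B$,
\begin{equation}\label{eq:physical}
\frac1m\sum_{t=0}^{m-1}g(z_t)\longrightarrow\int_A g\,d\mu
\qquad\text{for $\nu$-almost every }z_0\in\B.
\end{equation}
We take $T$ and $\F$ to be continuous on $\B$. (Continuity of $T$ is implicit in \cite{AM}, where \eqref{eq:physical} is applied to products such as $f\cdot(f\circ T)$.) With $C$ as in \eqref{eq:ae}, we extend the eigenfunctions to the basin by setting
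\[
\Phi:=\F C^\dagger\quad\text{on }\B.
\]
These functions are continuous. They agree $\mu$-almost everywhere with the previous ones because $CC^\dagger=I$, so \eqref{eq:ae} still holds $\mu$-almost everywhere.

We use one more standard fact. If square matrices converge, then so do their eigenvalues, counted with multiplicity. If the limiting eigenvalue is simple, the eigenvectors can also be scaled to converge, since every limit point of unit eigenvectors is an eigenvector of the limit.

\begin{proposition}[\textbf{Convergence of DMD in the basin}]\label{prop:basin}
Let $\mu$ be ergodic and physical, let $T$ and $\F$ be continuous on $\B$, and let $\F|_A$ span the $k$-dimensional invariant subspace $\K$. Apply Algorithm~\ref{alg:comp} or Algorithm~\ref{alg:exact}.

Then, for $\nu$-almost every $z_0\in\B$, as $m\to\infty$:
\newline (a) The dynamic eigenvalues tend to $\lambda_1,\ldots,\lambda_k$.
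\newline (b) Suitably scaled, the $j$-th dynamic mode is the sampling of $\F a_j$, where $a_j=a_j(m)\to C^\dagger e_j$. It converges to $\widetilde\phi_j$ in each entry, and also in mean square:
\[
\frac1m\sum_{t=0}^{m-1}|\F(z_t)a_j-\phi_j(z_t)|^2\longrightarrow0.
\]
\end{proposition}

\begin{proof}
In this proof we divide $X$, $Y$ and $\widetilde\Phi$ by $\sqrt m$, which changes neither $\hat A$ nor the directions of the modes. Bounds and $o(1)$ terms refer to the operator norm. Applying \eqref{eq:physical} to $\bar\phi_i\phi_j$, $|\F-\Phi C|^2$ and $|U\F-\Phi\Lambda C|^2$ gives
\begin{equation}\label{eq:approx}
\widetilde\Phi^*\widetilde\Phi=I+o(1),\qquad
X=\widetilde\Phi C+o(1),\qquad
Y=\widetilde\Phi\Lambda C+o(1).
\end{equation}
So $\widetilde\Phi$ and $X$ are bounded, and $X^*X\to C^*C$. The $k$-th singular value of $X$ therefore has a positive limit. Thus \eqref{eq:form} applies for large $m$, and $L$, $R$ and $S^{-1}$ are bounded.

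We repeat the calculation \eqref{eq:similar} with $Q=CR$. The equation $LXR=I$ now gives $(L\widetilde\Phi)Q=I+o(1)$. Hence $Q$ is eventually invertible, and $Q^{-1}=L\widetilde\Phi+o(1)$ is bounded. It follows that $\hat A=Q^{-1}\Lambda Q+o(1)$, and so
\[
Q\hat AQ^{-1}\longrightarrow\Lambda.
\]
This proves (a). Since the $\lambda_j$ are distinct, $Q\hat AQ^{-1}$ has eigenvectors $u_j\to e_j$. The corresponding modes are $Xa_j$ with $a_j=RQ^{-1}u_j$, and $Ca_j=u_j$.

Let $P=I-C^\dagger C$ be the orthogonal projection onto $\ker C$. In Algorithm~\ref{alg:comp}, $P=0$. In Algorithm~\ref{alg:exact}, $R=X^*WS^{-2}$, so $PR=(XP)^*WS^{-2}=o(1)$ by \eqref{eq:approx}. In both cases
\[
a_j=C^\dagger u_j+PRQ^{-1}u_j\longrightarrow C^\dagger e_j.
\]
The error in the $t$-th entry is $\F(z_t)(a_j-C^\dagger e_j)$, and the mean square error is $\|X(a_j-C^\dagger e_j)\|^2$. Both tend to zero.
\end{proof}

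This gives Proposition 2 and Corollary 1 of \cite{AM}. To pass to their normalizations, divide the mode in (b) by $\|a_j\|\to\|C^{-1}e_j\|$ in Algorithm~\ref{alg:comp}, and by its root mean square, which tends to $1$, in Algorithm~\ref{alg:exact}.

The physical measure entered only through \eqref{eq:approx}. This gives a further result, in which no time average is assumed to exist.

\begin{corollary}\label{cor:every}
Keep the hypotheses of Proposition~\ref{prop:basin}, except that $\mu$ need not be physical. Then (a) and (b) hold for every $z_0\in\B$ such that $\operatorname{dist}(z_t,\supp\mu)\to0$.
\end{corollary}

\begin{proof}
A continuous function that vanishes $\mu$-almost everywhere vanishes on the compact set $\supp\mu$, so it tends to zero along the trajectory. By \eqref{eq:ae}, this gives the last two estimates in \eqref{eq:approx}. It also shows that $g_t=(\bar\phi_i\phi_j)(z_t)$ satisfies $|g_t|\to1$ and $g_{t+1}-\bar\lambda_i\lambda_jg_t\to0$. If $i=j$, then $g_t\to1$. If $i\ne j$, then $\bar\lambda_i\lambda_j\ne1$, and averaging the second relation gives $(1-\bar\lambda_i\lambda_j)\,m^{-1}\sum_{t<m}g_t\to0$. This is the first estimate in \eqref{eq:approx}.
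\end{proof}

\section{Interpretation of the dynamic modes off the attractor}\label{sec:example}

The limits $\phi_j$ in Proposition~\ref{prop:basin} are continuous on $\B$ and are eigenfunctions as elements of $\h$. By \eqref{eq:physical}, they satisfy $\phi_j(z_{t+1})=\lambda_j\phi_j(z_t)$ in mean square along almost every trajectory. Suppose that $\phi_j$ has a continuous version $\psi$ with $\psi\circ T=\lambda_j\psi$ on all of $\B$, as happens when there is a continuous asymptotic phase. Then \eqref{eq:physical}, applied to $|\psi-\phi_j|^2$, shows that the mode converges in mean square to $\widetilde\psi$ as well.

One might read the basin statements of \cite{AM} as asserting that the limit always samples an exact eigenfunction on $\B$. That reading is false, as a discrete version of the familiar limit cycle without asymptotic phase shows. On $\B=[0,1]\times(\mathbb{R}/2\pi\mathbb{Z})$, with $\omega/2\pi$ irrational, let
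\[
T(r,\theta)=\Big(\frac{r}{1+r},\ \theta+\omega+\log(1+r)\Big).
\]
The trajectories are $r_t=r_0/(1+tr_0)$ and $\theta_t=\theta_0+t\omega+\log(1+tr_0)$. They all approach the circle $A=\{r=0\}$, whose only invariant probability measure is normalized arc length $\mu$. Every weak limit of the empirical measures of a trajectory is invariant and carried by $A$, so $\mu$ is physical.

For $f=\cos\theta$ we have $k=2$, and we may take $\lambda_1=e^{\ii\omega}$ and $\phi_1=e^{\ii\theta}$ on $A$. By continuity,
\[
e^{-\ii t\omega}\phi_1(z_t)=e^{\ii\theta_0}(1+tr_0)^{\ii}+o(1)\qquad(t\to\infty).
\]
For $r_0>0$ the terms of this sequence have modulus tending to $1$, while their average over $t<m$ has modulus tending to $|\int_0^1s^{\ii}\,ds|=1/\sqrt2$. So the sequence is not constant, and its least mean square deviation from a constant tends to $1/2$. On the other hand, $e^{-\ii t\omega}\psi(z_t)$ is constant whenever $\psi\circ T=e^{\ii\omega}\psi$. The mode therefore converges to no such $\psi$, either entrywise or in mean square.

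\section{Summary}\label{sec:summary}

Ergodicity makes the sampled eigenfunctions into a Vandermonde matrix of full rank, and both DMD algorithms then return a matrix similar to $\Lambda$. On the ergodic set this replaces Birkhoff's theorem, the convergence of Gramians and their inverses, and all perturbation theory. It also replaces convergence by equality for $m\ge k$. In the basin, the same identity holds up to $o(1)$, and the only added tool is the continuity of eigenvalues and simple eigenvectors. Neither case requires the singular vectors to converge. The link between SVD and POD in \cite[Proposition 3]{AM} is therefore not used (or reproved) here, and repeated singular values need no separate treatment.

\end{document}
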